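\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\udimb}{\overline{\dim}_B}
\newcommand{\ldimloc}{\underline{\dim}_{\mathrm{loc}}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\begin{document}

\title[The dimension of inhomogeneous random cutouts]{A short proof of the dimension formula for inhomogeneous random cutout sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

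\begin{abstract}
Ojala, Suomala and Wu expressed the dimension of a Poissonian cutout set in a $Q$-regular space through the multifractal spectrum of the average densities. We give a short proof of their formula which uses neither martingales nor a limit measure. It does not need their continuity assumption on the spectrum, and it also bounds the upper box dimension. One clause of the original statement, that the extremal dimension occurs with positive probability, turns out to be false in general. We give a counterexample, and we prove the clause under a condition that holds in self-conformal spaces.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cutout set} is what remains of a metric space after a sequence of open balls has been removed. Random sets of this kind go back to Dvoretzky \cite{Dvoretzky} and Mandelbrot \cite{Mandelbrot}. Their dimension is classical when the centres are distributed according to Lebesgue measure, see \cite{Kahane,Zahle}. Ojala, Suomala and Wu \cite{OSW} determined it for spatially inhomogeneous distributions, and the purpose of this note is to simplify their proof.

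The model is the following. Let $(X,d)$ be a bounded metric space with a finite $Q$-regular Borel measure $\HH$, where $Q>0$. We choose the regularity constants $0<c_0\le C_0<\infty$ so that, for every $x\in X$,
\begin{equation}\label{eq:reg}
\HH(B(x,r))\ge c_0r^Q\quad(0<r\le1),\qquad \HH(B(x,r))\le C_0r^Q\quad(r>0).
\end{equation}
The completion of $X$ is then compact. We assume that $X$ is an analytic (for example, Borel) subset of it. This is implicit in the use of Frostman's lemma in \cite{OSW}, and it cannot simply be omitted (Remark \ref{rem:analytic}). Fix $\gamma>0$ and let $\Y$ be a Poisson point process on $X\times(0,1)$ with intensity $\Lambda=\gamma\,\HH\times r^{-Q-1}dr$. Put
\[
E=X\setminus\bigcup_{(z,r)\in\Y}B(z,r),\qquad
E_t=X\setminus\bigcup_{(z,r)\in\Y,\ r>t}B(z,r).
\]
The \emph{cutout dimension} is the essential supremum of $\dim_H E$, where $\dim_H\varnothing=0$.

A point $x$ belongs to $E_t$ exactly when $\Y$ misses $\mathcal A_t(x)=\{(z,r): t<r<1,\ d(x,z)<r\}$. This has probability $p(x,t)=\exp(-\Lambda(\mathcal A_t(x)))$, which increases with $t$. For $0<t<1$,
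\begin{equation}\label{eq:p}
p(x,t)=t^{\gamma A(x,t)},\qquad\text{where}\quad
A(x,t)=\frac1{\log(1/t)}\int_t^1\frac{\HH(B(x,r))}{r^{Q+1}}\,dr\in[c_0,C_0].
\end{equation}
The limit of $A(x,t)$ as $t\downarrow0$, if it exists, is the \emph{average density} of $\HH$ at $x$. Let $\Delta(\alpha)$ be the Borel set of points with average density $\alpha$, and let $\alpha_0$ be the $\HH$-essential supremum of $\limsup_{t\downarrow0}A(x,t)$. Define
\[
f(\alpha)=\dim_H\Delta(\alpha),\qquad
m=\sup\{f(\alpha)-\gamma\alpha:\Delta(\alpha)\ne\varnothing\}.
\]
Finally, write $\ldimloc(\mu,x)=\liminf_{r\downarrow0}\log\mu(B(x,r))/\log r$.

\begin{theorem}\label{thm:main}
Assume that for each $0<\beta\le\alpha_0$ and $\varepsilon>0$ there is $C<\infty$ with
\begin{equation}\label{eq:LD}
\HH\{x:A(x,t)<\beta\}\le Ct^{Q-f(\beta)-\varepsilon}\qquad(0<t<1).
\end{equation}
Then the cutout dimension is $\max\{m,0\}$. More precisely:
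\begin{enumerate}
\item[(i)] If $m<0$, then $E=\varnothing$ almost surely. If $m\ge0$, then $\dim_HE\le\udimb E\le m$ almost surely.
\item[(ii)] If $0\le u<m$, then $\dim_HE>u$ with positive probability.
\item[(iii)] Let $m>0$, and suppose that some $\Delta(\alpha)$ carries a probability measure $\mu$ with $\ldimloc(\mu,x)\ge m+\gamma\alpha$ for $\mu$-almost all $x$. Then $\dim_HE=m$ with positive probability.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{OSW} with two improvements and one correction.\footnote{We follow the arXiv version of \cite{OSW}, where the supremum defining $m$ runs over all $\alpha\ge0$. If one reads $\dim_H\varnothing=-\infty$ there, the supremum is our $m$ and the hypothesis implies \eqref{eq:LD}. If one reads $\dim_H\varnothing=0$, the supremum is $\max\{m,0\}$. Both readings are thus covered.} The improvements are that $f$ need not be continuous and that (i) covers the box dimension. The correction concerns (iii), whose conclusion is asserted in \cite{OSW} without assuming that $\mu$ exists. \emph{In that generality the assertion is false.} Example \ref{ex:counter} satisfies all the hypotheses of \cite{OSW} with $m>0$, and yet $\dim_HE<m$ almost surely. The argument in \cite{OSW} gives dimension at least $m-\varepsilon$ on an event that depends on $\varepsilon$, which is (ii). The extra assumption in (iii) does hold for the self-conformal spaces to which the theorem is applied there (Proposition \ref{prop:conformal}).

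Like the original proof, ours rests on first and second moments. The main simplification is in the lower bound. In \cite{OSW}, a martingale of measures $\nu_t$ on $E_t$ converges to a random measure $\nu$ on $E$. A singular energy is passed to the limit, null sets are transferred from the initial measure to $\nu$, the local dimensions of $\nu$ are estimated, and a separate $L^2$ argument shows that $\nu$ is not degenerate. Lemma \ref{lem:low} replaces all of these steps by the Cauchy--Schwarz inequality at a fixed $t$. The only random quantity that has to converge is the Hausdorff content of $E_t$, which is bounded and monotone. For the upper bound, \cite{OSW} splits $E$ into limsup sets according to the average density, shows that the approximate level sets are stable under taking neighbourhoods, and recombines the pieces using the continuity of $f$. We estimate the single deterministic integral $\int p(x,t)\,d\HH(x)$ instead.

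The ingredients have a long history. The measures $\nu_t$ and their second moments come from Billard \cite{Billard} and Kahane \cite{Kahane}. For a general form of the moment method for nested random sets, see \cite[Section 1.1]{Beffara}. The comparison \eqref{eq:content} of mass, energy and content is the usual energy method, proved as in \cite[Theorem 4.27]{MP}. Lemma \ref{lem:up} combines the estimate of \cite[Lemma 2.1(i)]{OSW}, which we reprove, with box counting as in the homogeneous case \cite[Section 2]{DS}. Recently, sharp criteria for complete covering were found by Anttila and Myllyoja \cite{AM} for general measures on the line and by Zhou \cite{Zhou} for Lebesgue measure on tori. These results are not needed here. Beyond basic measure theory and probability, the proof of Theorem \ref{thm:main} uses only Frostman's lemma, as does the proof in \cite{OSW}.

Section \ref{sec:est} contains the whole proof. Section \ref{sec:app} examines whether the value $m$ is attained, first in self-conformal spaces and then in the counterexample. A function needed for the latter is constructed in the Appendix.

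\section{Dimension estimates}\label{sec:est}

The estimates in the first two subsections do not use \eqref{eq:LD}. Constants $C$ may change from line to line but do not depend on $t$ or $x$. A lower bound for the probability of a property means that the property holds on an event of at least that probability.

\subsection{The upper estimate}

Let $Y(t)$ denote the open $t$-neighbourhood of $Y\subset X$. For Theorem \ref{thm:main} we only need $Y=X$.

\begin{lemma}\label{lem:up}
Suppose that $\int_{Y(t)}p(x,t)\,d\HH(x)\le Ct^{Q-s}$ for all small $t$. Then, almost surely, $\udimb(E\cap Y)\le s$ if $s\ge0$, and $E\cap Y=\varnothing$ if $s<0$.
\end{lemma}

\begin{proof}
Call $x$ \emph{$t$-exposed} if no $(z,r)\in\Y$ satisfies $d(x,z)<r-t$. With $V(r)=\HH(B(x,r))$, this has probability $\exp(-\gamma\int_t^1V(r-t)r^{-Q-1}dr)$, which is at most $Cp(x,t)$. Indeed, extending the integral to $(t,\infty)$ and shifting the variable in its second term gives
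\begin{align*}
\int_t^1\frac{V(r)-V(r-t)}{r^{Q+1}}\,dr
&\le\int_t^\infty V(r)\Big(\frac1{r^{Q+1}}-\frac1{(r+t)^{Q+1}}\Big)dr\\
&\le C_0(Q+1)\int_t^\infty\frac{t}{r^2}\,dr=C_0(Q+1).
\end{align*}
Let $M_t$ be the $\HH$-measure of the set of $t$-exposed points of $Y(t)$. By Fubini's theorem, $\EE M_t\le Ct^{Q-s}$. Hence $\sum_n2^{n(Q-s')}M_{2^{-n}}<\infty$ almost surely, for each $s'>s$.

Let $N_t$ be the largest number of disjoint balls of radius $t$ centred in $E\cap Y$. All points of such balls are $t$-exposed, so $c_0t^QN_t\le M_t$. Thus $N_{2^{-n}}=o(2^{ns'})$ almost surely. If $s\ge0$, let $s'\downarrow s$. If $s<0$, take $s'=0$.
\end{proof}

\subsection{The lower estimate}

For a measure $\mu$ on $X$ and $u\ge0$, set
\[
J_u(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{d(x,y)^u\;p\big(x,d(x,y)/2\big)},
\]
the integrand being infinite on the diagonal. Note that $J_0(\mu)\le(\diam X)^uJ_u(\mu)$.

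\begin{lemma}\label{lem:low}
Let $\mu$ be a probability measure on a compact set $K\subset X$. If $u>0$ and $J_u(\mu)<\infty$, then
\[
\PP(\dim_HE\ge u)\ge1/J_0(\mu).
\]
\end{lemma}

\begin{proof}
A ball containing $x$ and $y$ has radius greater than $d(x,y)/2$. Therefore
\[
\frac{\PP(x,y\in E_t)}{p(x,t)\,p(y,t)}=\exp\Lambda\big(\mathcal A_t(x)\cap\mathcal A_t(y)\big)\le\frac1{p\big(x,d(x,y)/2\big)}.
\]
Let $d\nu_t(x)=p(x,t)^{-1}\one_{E_t}(x)\,d\mu(x)$. By Fubini's theorem, the mass $Z_t=\nu_t(X)$ and the energy $W_t=\iint d(x,y)^{-u}\,d\nu_t(x)\,d\nu_t(y)$ satisfy
\begin{equation}\label{eq:moments}
\EE Z_t=1,\qquad\EE Z_t^2\le J_0(\mu),\qquad\EE W_t\le J_u(\mu).
\end{equation}

Let $h_t\le(\diam X)^u$ be the infimum of $\sum_i(\diam U_i)^u$ over all countable open covers $(U_i)$ of $K\cap E_t$. It is a random variable, since by compactness it depends upper semicontinuously on the finitely many $(z,r)\in\Y$ with $r>t$. Given such a cover, put $V_i=U_i\setminus\bigcup_{j<i}U_j$. Then $Z_t=\sum_i\nu_t(V_i)$ and $W_t\ge\sum_i\nu_t(V_i)^2(\diam U_i)^{-u}$. So the Cauchy--Schwarz inequality gives, almost surely,
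\begin{equation}\label{eq:content}
Z_t^2\le h_tW_t.
\end{equation}

As $t\downarrow0$, the compact sets $K\cap E_t$ decrease to $K\cap E$, and so every open cover of $K\cap E$ eventually covers them. Thus $\dim_HE<u$ forces $h_t\downarrow0$. In other words, $\dim_HE\ge u$ on the event $G=\{\lim_{t\downarrow0}h_t>0\}$. By \eqref{eq:moments}, \eqref{eq:content} and Cauchy--Schwarz,
\[
1=\EE(Z_t\one_G)+\EE(Z_t\one_{G^c})
\le\sqrt{J_0(\mu)\,\PP(G)}+\sqrt{J_u(\mu)\,\EE(h_t\one_{G^c})}.
\]
The last term tends to $0$ by bounded convergence. Hence $\PP(G)\ge1/J_0(\mu)$.
\end{proof}

The bound in Lemma \ref{lem:low} does not depend on $u$, so we can let $u$ increase to its critical value.

\begin{cor}\label{cor:low}
If $\Delta(\alpha)$ carries a probability measure $\mu$ with $\ldimloc(\mu,x)\ge s>\gamma\alpha$ for $\mu$-almost all $x$, then $\dim_HE\ge s-\gamma\alpha$ with positive probability.
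\end{cor}

\begin{proof}
Put $\sigma=s-\gamma\alpha$. By \eqref{eq:p}, Egorov's theorem and inner regularity, there are a compact set $K$ with $\mu(K)>0$ and numbers $\varepsilon_n\to0$ such that
\[
\frac{\mu(B(x,2^{-n}))}{p(x,2^{-n-2})}\le2^{-n(\sigma-\varepsilon_n)}\qquad(x\in K,\ n\ge1).
\]
The normalised restriction $\mu_K$ of $\mu$ to $K$ has no atoms. Summing over the annuli $2^{-n-1}\le d(x,y)<2^{-n}$, we get $J_u(\mu_K)\le C+C\sum_n2^{n(u-\sigma+\varepsilon_n)}<\infty$ for all $0<u<\sigma$. Apply Lemma \ref{lem:low} to $\mu_K$ and let $u\uparrow\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use Frostman's lemma in the following form (see \cite{Howroyd}, and \cite[Theorem 8.17]{Mattila} for compact sets). \emph{If $F$ is an analytic subset of a compact metric space and $0<s<\dim_HF$, then $F$ carries a probability measure $\mu$ with $\mu(B(x,r))\le Cr^s$ for all $x$ and $r$.}

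\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) We first check that $f(\alpha_0)=Q$. If $f(\alpha_0)<Q$, then \eqref{eq:LD} and the Borel--Cantelli lemma give $\liminf_nA(x,2^{-n})\ge\alpha_0$ for $\HH$-almost all $x$. The same then holds along all $t\downarrow0$, because $A(x,t)\log(1/t)$ is monotone in $t$. By the definition of $\alpha_0$, the set $\Delta(\alpha_0)$ has full measure. It thus has dimension $Q$ by \eqref{eq:reg}, a contradiction.

Let $m'=\max\{m,-\gamma c_0\}$, so that $f(\beta)-\gamma\beta\le m'$ for all $\beta\ge c_0$, even if $\Delta(\beta)$ is empty. Given $\varepsilon>0$, choose $c_0=\beta_0\le\dots\le\beta_k=\alpha_0$ with steps at most $\varepsilon$. By \eqref{eq:p} and \eqref{eq:LD},
\[
\int_Xp(x,t)\,d\HH(x)\le t^{\gamma\alpha_0}\HH(X)+\sum_{j=1}^kt^{\gamma\beta_{j-1}}\HH\{x:A(x,t)<\beta_j\}
\le Ct^{Q-m'-(1+\gamma)\varepsilon},
\]
where for the first term we used $Q-\gamma\alpha_0=f(\alpha_0)-\gamma\alpha_0\le m'$. Apply Lemma \ref{lem:up} with $Y=X$ and let $\varepsilon\downarrow0$. This proves (i), since $m'<0$ if $m<0$, and $m'=m$ otherwise.

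(ii) Choose $\alpha$ and $s$ with $u+\gamma\alpha<s<f(\alpha)$, and apply Corollary \ref{cor:low} to a Frostman measure of exponent $s$ on $\Delta(\alpha)$.

(iii) Apply Corollary \ref{cor:low} with $s=m+\gamma\alpha$, and use (i).
\end{proof}

\begin{remark}\label{rem:analytic}
Some regularity of the set $X$ is needed for (ii). Under the continuum hypothesis, the circle $\R/2\Z$ contains a Sierpi\'nski set $X$ of full outer measure. By definition, all its null subsets are countable. If $\HH$ is half of the Lebesgue outer measure on $X$, then $A\equiv1$, \eqref{eq:LD} holds, and $m=1-\gamma$. But $E$ is almost surely null, and hence countable.
\end{remark}

\section{Application to the attainment of the dimension}\label{sec:app}

We first show that the correction in (iii) leaves the application \cite[Theorem 3.2]{OSW} intact. Let $X$ be a strongly separated $C^{1+\varepsilon}$ self-conformal set, $S\colon X\to X$ its expanding map, and $\HH$ its natural measure. For an $S$-invariant probability measure $\mu$, let $h(\mu)$ be its entropy and let $\lambda(\mu)=\int\log|DS|\,d\mu>0$.

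We quote some deterministic facts from \cite[Section 3]{OSW}, where they are derived using \cite{BCW}. Condition \eqref{eq:LD} holds. There is a continuous affine function $F_*$ on the invariant measures such that each ergodic $\mu$ is carried by $\Delta(F_*(\mu)/\lambda(\mu))$. The set $\Delta(\alpha)$ is nonempty exactly when $\alpha$ is a value of $F_*/\lambda$, and then
\begin{equation}\label{eq:var}
f(\alpha)=\max\{h(\mu)/\lambda(\mu):F_*(\mu)/\lambda(\mu)=\alpha\}.
\end{equation}

\begin{prop}\label{prop:conformal}
In this setting, if $m\ge0$, then $\dim_HE=m$ with positive probability.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main}(i), we may assume that $m>0$. By \eqref{eq:var}, the function $h-\gamma F_*-m\lambda$ has supremum $0$ on the compact convex set of invariant measures. It is affine and upper semicontinuous, so the supremum is attained at an extreme point, that is, at an ergodic $\mu$. Put $\alpha=F_*(\mu)/\lambda(\mu)$. By the theorems of Birkhoff and Shannon--McMillan--Breiman, $\mu$ has local dimension $h(\mu)/\lambda(\mu)=m+\gamma\alpha$ almost everywhere. Thus Theorem \ref{thm:main}(iii) applies.
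\end{proof}

In general, the best values of $f(\alpha)-\gamma\alpha$ may be approached only near a single point, and that point is almost surely cut out. To realise this we use the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:g}
There is a continuous $g\colon[0,1]\to[0,1]$ such that $g^{-1}(0)=\{0\}$ and $\dim_Hg^{-1}(y)=1$ for every $0<y\le1$.
\end{lemma}

\begin{ex}\label{ex:counter}
Let $X=\R/2\Z$ with the arc length metric, and represent its points by $x\in(-1,1]$. Take $0<\gamma<1$ and
\[
d\HH(x)=\tfrac12\big(1+g(|x|)\big)\,dx.
\]
Then \eqref{eq:reg} holds with $Q=1$, $c_0=1$ and $C_0=2$. By uniform continuity, $A(x,t)\to1+g(|x|)$ uniformly as $t\downarrow0$. So the average densities fill the interval $[1,2]$, we have $\alpha_0=2$, and $f=1$ on $(1,2]$. In particular, $f$ is continuous in the interior of this interval, as required in \cite{OSW}. Condition \eqref{eq:LD} also holds: for $\beta\le1$ its left side is $0$, and for $1<\beta\le2$ its right side is $Ct^{-\varepsilon}$. Finally, $m=1-\gamma>0$.

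Let $Y_n=\{x:|x|\ge1/n\}$. There is $\delta_n>0$ such that $A(x,t)\ge1+\delta_n$ on $Y_n(t)$ for all small $t$. By \eqref{eq:p} and Lemma \ref{lem:up}, almost surely
\[
\dim_H(E\cap Y_n)\le\max\{0,m-\gamma\delta_n\}<m\qquad\text{for all }n.
\]
Since $p(0,t)\to0$, the point $0$ almost surely lies in one of the removed open balls, and then $E\subset Y_n$ for some $n$. Hence $\dim_HE<m$ almost surely.
\end{ex}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem:g}]
Let $\ell_k=1/(4^kk!)$, and let $D\subset[0,1)$ be the compact set of all sums
\[
x=\sum_{k\ge1}(4a_k+2b_k)\ell_k,\qquad a_k\in\{0,\dots,k-1\},\quad b_k\in\{0,1\}.
\]
We have $\sum_{j>k}(4j-2)\ell_j<\ell_k$. So two digit sequences that first differ at place $k$ give points more than $\ell_k$ apart. Hence $\varphi(x)=\sum_kb_k2^{-k}$ is a well defined continuous map of $D$ onto $[0,1]$, with $\varphi(0)=0$.

Fix $(b_k)$ and choose the $a_k$ independently and uniformly. This defines a probability measure on the corresponding fibre of $\varphi$, which gives mass at most $1/k!$ to any interval of length $\ell_k$. Since $\log k!/\log(1/\ell_{k+1})\to1$, every fibre has dimension $1$ by the mass distribution principle.

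Extend $\varphi$ to a continuous map $[0,1]\to[0,1]$ with $\varphi(1)=1$. Set $g(0)=0$ and
\[
g\big(2^{-n}(1+x)\big)=2^{-n}\big(1+\varphi(x)\big)\qquad(0\le x\le1,\ n\ge1).
\]
Then $g$ is continuous and vanishes only at $0$, and each of its other level sets contains a similar copy of a fibre of $\varphi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R. Anttila and M. Myllyoja, \emph{Dvoretzky covering problem for general measures}, arXiv:2601.11470.

\bibitem{BCW} L. Barreira, Y. Cao and J. Wang, \emph{Multifractal analysis of asymptotically additive sequences}, J. Stat. Phys. \textbf{153} (2013), 888--910.

\bibitem{Beffara} V. Beffara, \emph{Hausdorff dimensions for $\mathrm{SLE}_6$}, Ann. Probab. \textbf{32} (2004), 2606--2629.

\bibitem{Billard} P. Billard, \emph{S\'eries de Fourier al\'eatoirement born\'ees, continues, uniform\'ement convergentes}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{82} (1965), 131--179.

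\bibitem{DS} L. Dufloux and V. Suomala, \emph{Projections of Poisson cut-outs in the Heisenberg group and the visual $3$-sphere}, arXiv:1812.00731.

\bibitem{Dvoretzky} A. Dvoretzky, \emph{On covering a circle by randomly placed arcs}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 199--203.

\bibitem{Howroyd} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{70} (1995), 581--604.

\bibitem{Kahane} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{Mandelbrot} B. B. Mandelbrot, \emph{Renewal sets and random cutouts}, Z. Wahrsch. Verw. Gebiete \textbf{22} (1972), 145--157.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MP} P. M\"orters and Y. Peres, \emph{Brownian Motion}, Cambridge University Press, 2010.

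\bibitem{OSW} T. Ojala, V. Suomala and M. Wu, \emph{Random cutout sets with spatially inhomogeneous intensities}, Israel J. Math. \textbf{220} (2017), 899--925; arXiv:1504.03447.

\bibitem{Zahle} U. Z\"ahle, \emph{Random fractals generated by random cutouts}, Math. Nachr. \textbf{116} (1984), 27--52.

\bibitem{Zhou} Y. Zhou, \emph{The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori}, arXiv:2609.02156.

\end{thebibliography}

\end{document}
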